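\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ord}{\mathrm{ord}_\lambda}

\begin{document}
\title{On the variation of congruence ideals and the monodromy of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

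\begin{abstract}
We give a short proof of the theorem of Kim and Ota, the higher weight form of a conjecture of Pollack and Weston: the congruence ideal of a newform and its $N^-$-new congruence ideal differ by the Tamagawa exponents at the primes dividing $N^-$. We show that the elements of the Hecke algebra supported on $N^-$-new forms are the multiples of a single element, which is read off from the action of inertia. No deformation rings, Selmer groups, $L$-values or quaternion algebras appear, and two hypotheses of the theorem are weakened.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
\subsubsection{Main result}
Fix a prime $p\geq 5$ and a newform $f\in S_k(\Gamma_0(N))$. Let $E$ be the completion of its Hecke field at a prime above $p$, with ring of integers $\cO$, uniformizer $\lambda$ and residue field $\F$. Let $\rho_f$ be the representation of $G_\Q$ attached to $f$, on a two-dimensional $E$-vector space $V_f$, normalized so that a geometric Frobenius at $\ell\nmid Np$ has trace $a_\ell(f)$. Its reduction $\rb$ will always be absolutely irreducible, so $V_f$ has only one stable lattice up to scaling. For a prime $q$ exactly dividing $N$, the Tamagawa exponent $t_f(q)$ is the largest $t\ge0$ for which this lattice is unramified at $q$ modulo $\lambda^t$.

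We write $\eta_f(N)$ and $\eta_f(N^+,N^-)$ for the congruence ideals of $f$ in $S_k(\Gamma_0(N))$ and in its $N^-$-new subspace (see \S\ref{subsec:hecke}).

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that
\begin{enumerate}
\item $p\nmid N$ and $2\leq k\leq p-1$,
\item $\rb$ is absolutely irreducible,
\item $N=N^+N^-$ with $N^-$ square-free and prime to $N^+$, and
\item $\rb(G_{\Q_q})$ contains a non-scalar matrix for every prime $q\mid N^-$.
\end{enumerate}
Then
\begin{equation}\label{eqn:main}
\ord\,\eta_f(N)=\ord\,\eta_f(N^+,N^-)+\sum_{q\mid N^-}t_f(q).
\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of Kim and Ota \cite[Theorem 1.1]{KO}. Besides (1) and (3), they assume that $\rb$ stays absolutely irreducible over the quadratic subfield of $\Q(\zeta_p)$, and that $\rb$ is ramified at each $q\mid N^-$ with $q\equiv\pm1\pmod p$. At a prime $q\mid N^-$, inertia acts unipotently and Frobenius has the unit eigenvalues $a_q(f)$ and $qa_q(f)$. So (4) holds as soon as $\rb$ is ramified at $q$ or $q\not\equiv 1\pmod p$.
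\end{rem}

\subsubsection{Our approach}
The proof in \cite{KO} enlarges the level and applies two $R=\T$ theorems to turn the congruence ideals into Selmer groups. It compares these by Poitou--Tate duality, and returns to level $N$ through Euler factors of adjoint $L$-functions.

We work directly in the local Hecke algebra $\T$ of level $N$. On the cohomology of the modular curve, which is free of rank two over $\T$, a generator of tame inertia at $q\mid N^-$ acts by a matrix $\left(\begin{smallmatrix}1&y_q\\0&1\end{smallmatrix}\right)$. The value of $y_q$ at $f$ has valuation $t_f(q)$. We show that multiplication by $\prod_q y_q$ identifies the $N^-$-new quotient of $\T$ with the ideal of $\T$ supported on $N^-$-new forms. Evaluating at $f$ gives (\ref{eqn:main}).

Apart from standard properties of newforms and their Galois representations, the inputs are mod $p$ multiplicity one, Ihara's lemma for modular curves, and the Picard--Lefschetz formula on the Deligne--Rapoport model. The first two already underlie \cite{KO}. We use no modularity lifting theorem and no level lowering theorem.

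\subsubsection{Applications}
The proof also gives generators for the kernel of the map from $\T$ to its $N^-$-new quotient, and shows that this quotient is Gorenstein (Corollary \ref{cor:structure}).

\subsubsection{Related results}
Pollack and Weston \cite{PW} proposed (\ref{eqn:main}) in weight two and square-free level. They proved it under ramification hypotheses, using the work of Ribet and Takahashi on Shimura curves \cite{RT}. Chida and Hsieh \cite{CH} treated higher weights when all the $t_f(q)$ vanish, and Lundell \cite{Lun} studied quantitative level lowering by deformation theory. B\"ockle, Khare and Manning \cite{BKM1,BKM2} and Iyengar, Khare and Manning \cite{IKM} compute changes of congruence ideals using patching and local deformation rings. Their methods reach primes at which $\rb$ is scalar, which ours does not.

At a single prime our ideas are classical. Combining multiplicity one with a non-scalar Frobenius and the special fibre at $q$ is Mazur's principle \cite{Rib90}; see \cite{Jar,Raj} for nonconstant coefficients and \cite{Dum} for level lowering modulo prime powers. The closest precedent known to us is Helm's freeness result for character groups at ``controllable'' primes in weight two \cite{Helm}. The link between $U_q^2-q^{k-2}$ and Ihara's lemma comes from the level raising arguments of Ribet and Diamond \cite{Rib84,Dia}. Our contribution is the observation that these two ideas make $U_q^2-q^{k-2}$ and $y_q$ generate each other's annihilators, as for the exact zero divisors of \cite{HS}, and that this property carries us from one prime to several without Shimura curves.

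\subsection{Organization}
In \S\ref{sec:setup} we construct $y_q$ and state two saturation results. They are proved in \S\ref{sec:ihara} and \S\ref{sec:monodromy}. In \S\ref{sec:proof} we deduce Theorem \ref{thm:main}.

\section{Congruence ideals and Tamagawa exponents}\label{sec:setup}
The hypotheses of Theorem \ref{thm:main} are in force throughout. We assume $N^->1$, since otherwise there is nothing to prove, and $q$ always denotes a prime factor of $N^-$. Torsion means $\cO$-torsion, and a submodule is \textbf{saturated} if the quotient by it is torsion-free. We write $X[J]$ for the submodule of $X$ killed by $J$.

\subsection{Hecke modules and congruence ideals}\label{subsec:hecke}
Let $\T$ be the full Hecke algebra of $S_k(\Gamma_0(N))$ over $\cO$, localized at the maximal ideal $\fm$ of $f$. Let $\T^{N^-}$ be the quotient acting faithfully on $N^-$-new forms. The eigenvalues of $f$ define a map $\pi:\T\to\T^{N^-}\to\cO$, with kernel $\wp\subset\T$. As in \cite[\S2.1]{KO},
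\[
\eta_f(N)=\pi(\T[\wp]),\qquad \eta_f(N^+,N^-)=\pi(\T^{N^-}[\wp]).
\]

Put $\cV=\mathrm{Sym}^{k-2}\cO^2$ and $\bV=\cV/\lambda$. For a congruence subgroup $\Gamma\subseteq \mathrm{SL}_2(\Z)$ of level prime to $p$,
\begin{equation}\label{eqn:tf}
\rH^1(\Gamma,\cV)\text{ is torsion-free, and }\ \rH^1(\Gamma,\cV)/\lambda=\rH^1(\Gamma,\bV).
\end{equation}
Indeed, $\rH^0(\Gamma,\cV)\to\rH^0(\Gamma,\bV)$ is onto: this is clear for $k=2$, and otherwise $\bV$ is a nontrivial irreducible representation of $\mathrm{SL}_2(\F_p)$. Also $\rH^2(\Gamma,\cV)=0$ because $p\geq5$.

For $L\mid N$, set
\[
H(L)=\rH^1(\Gamma_0(L),\cV)_{\fn},\qquad \fn=(\lambda,\ T_\ell-a_\ell(f):\ell\nmid Np).
\]
Comparison with \'etale cohomology gives an action of $G_\Q$ which commutes with the Hecke operators. Boundary cohomology vanishes at the non-Eisenstein ideal $\fn$, and $\cV$ is self-dual since $k-2<p$. So $H(L)$ is parabolic and the Poincar\'e pairing on it is perfect. The module
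\[
M=H(N)_\fm
\]
is a direct summand of $H(N)$ for both the Hecke and the Galois action.

The following standard remark lets us use the classical theorems at level $\Gamma_0$.

\begin{lem}\label{lem:res}
If $Np\mid m$, the restriction $H(L)/\lambda\to\rH^1(\Gamma(m),\bV)$ is injective.
\end{lem}
\begin{proof}
A class in the kernel is inflated from $\Gamma_0(L)/\Gamma(m)$. So for every prime $\ell\equiv1\pmod m$, the operator $T_\ell$ multiplies it by $\ell+1=2$. If the class is nonzero, then $T_\ell-2\in\fn$ for all such $\ell$, and $\rb(G_{\Q(\zeta_m)})$ is unipotent by Chebotarev's theorem. Its fixed vectors form a nonzero subrepresentation of $\rb$ with abelian image, contradicting absolute irreducibility.
\end{proof}

\begin{prop}[Faltings--Jordan]\label{prop:free}
$M$ is free of rank two over $\T$.
\end{prop}
\begin{proof}
Let $N'\geq5$ be a power of $N$. Since $p\nmid N'$ and $p>k$, \cite[Theorem 2.1]{FJ} says that a maximal ideal of the full Hecke algebra with irreducible Galois representation has a two-dimensional eigenspace in $\rH^1_{\mathrm{par}}(\Gamma_1(N'),\bV)$. Restriction from $\Gamma_0(N)$ to $\Gamma_1(N')$ commutes with all Hecke operators, so Lemma \ref{lem:res} gives $\dim_\F(M/\lambda)[\fm]\leq2$.

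The Poincar\'e pairing, twisted by the Atkin--Lehner involution of level $N$, gives $M\simeq\mathrm{Hom}_\cO(M,\cO)$ as $\T$-modules. Hence $\dim_\F M/\fm M\leq2$, and there is a surjection $\T^2\to M$. Both sides are $\cO$-free of the same rank by Eichler--Shimura.
\end{proof}

\subsection{Tamagawa exponents}\label{subsec:tam}
Choose $\tau_q$ in the inertia group $I_q$ whose image generates the tame quotient $\Z_p(1)$, and put
\[
\nu_q=\tau_q-1,\qquad x_q=U_q^2-q^{k-2}.
\]
The ring $\T\otimes\overline E$ is a product of local Artinian rings $A$, which we call the \textbf{components}. Each belongs to a newform $g$ of level dividing $N$. By the Eichler--Shimura decomposition and Proposition \ref{prop:free}, $M\otimes_\T A\simeq V_g\otimes A$ as $A[G_\Q]$-modules. Call $A$ \textbf{$q$-new} if $q$ divides the level of $g$, and \textbf{$q$-old} otherwise. We use the following facts, due to Atkin--Lehner, Deligne, Langlands and Carayol (see \cite{Car} for the Galois action at $q$).
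\begin{itemize}
\item If $A$ is $q$-old, then $\nu_q=0$ on $V_g$, and $U_q\in A$ is a root of $X^2-a_q(g)X+q^{k-1}$. The complex roots of this polynomial have absolute value $q^{(k-1)/2}$, so $x_q$ is a unit in $A$.
\item If $A$ is $q$-new, then $U_q=a_q(g)=\pm q^{k/2-1}$ in $A$, so $x_q=0$ in $A$. The group $I_q$ acts on $V_g$ through $\Z_p(1)$, with $\nu_q\ne0$ and $\nu_q^2=0$. A geometric Frobenius acts by $a_q(g)$ on $\ker\nu_q$ and by $qa_q(g)$ on $V_g/\ker\nu_q$.
\end{itemize}
The ring $\T^{N^-}$ is the image of $\T$ in the product of the components which are $q$-new for every $q\mid N^-$.

\begin{lem}\label{lem:y}
For each $q$ there are $y_q\in\T$ and a $\T$-basis of $M$ in which
\[
\nu_q=\begin{pmatrix}0&y_q\\0&0\end{pmatrix}.
\]
The element $y_q$ is zero in the $q$-old components and a unit in the $q$-new ones, and $\ord\,\pi(y_q)=t_f(q)$.
\end{lem}
\begin{proof}
The module $M/\wp M$ is a stable lattice in $V_f$, so $M/\fm M\simeq\rb$. The lifts of geometric Frobenius generate $G_{\Q_q}$ topologically, so by hypothesis (4) one of them, say $\phi$, is not scalar on $M/\fm M$. Hence $(\phi-qU_q)M$ contains a vector $v_1\notin\fm M$, which we complete to a basis $v_1,v_2$.

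On every component we have $\nu_q(\phi-qU_q)=0$ and $\mathrm{tr}\,\nu_q=0$, so both identities hold over $\T$. The first gives $\nu_qv_1=0$, and the second then gives the stated matrix. In a $q$-old component $\nu_q=0$, and in a $q$-new component $\nu_q$ is nonzero modulo the maximal ideal. Finally, $M/\wp M$ is unramified at $q$ modulo $\lambda^t$ exactly when $\lambda^t$ divides $\pi(y_q)$.
\end{proof}

This is the only use of hypothesis (4).

\subsection{Two saturation results}
Let $q\mid L\mid N$, so that $q$ divides $L$ exactly once. Theorem \ref{thm:main} will follow formally from Lemma \ref{lem:y} and the next two statements.

\begin{prop}[Hecke computation]\label{prop:x}
The submodule $x_qH(L)$ of $H(L)$ is saturated. It is isomorphic to $H(L/q)^2$, compatibly with $G_\Q$ and with $U_\ell$ for the primes $\ell\mid L/q$.
\end{prop}

\begin{prop}[Monodromy computation]\label{prop:nu}
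The submodule $\nu_qH(L)$ of $H(L)$ is saturated.
\end{prop}

\section{Ihara's lemma and the Hecke computation}\label{sec:ihara}
Let $W$ be the Atkin--Lehner operator at $q$ on $H(L)$. Then $w=q^{1-k/2}W$ is an involution which is self-adjoint for the Poincar\'e pairing. Let $\alpha_1:H(L/q)\to H(L)$ be restriction and let $\beta_1$ be its transpose, the corestriction. Put $\alpha_2=w\alpha_1$ and $\beta_2=\beta_1w$. The maps
\[
\alpha=(\alpha_1,\alpha_2):H(L/q)^2\to H(L),\qquad
\beta=\binom{\beta_1}{\beta_2}:H(L)\to H(L/q)^2
\]
are transposes of one another, and $\alpha$ commutes with $G_\Q$ and with $U_\ell$ for $\ell\mid L/q$.

\begin{lem}[Ihara's lemma; \cite{Rib84,Dia}]\label{lem:ihara}
The map $\alpha$ is injective modulo $\lambda$. Hence $\alpha$ is injective with saturated image, and $\beta$ is surjective.
\end{lem}
\begin{proof}
We recall the usual argument. Amalgamate $\Gamma_0(L/q)$ and its conjugate by the Atkin--Lehner matrix along $\Gamma_0(L)$. The result is the group $\widetilde\Gamma$ of matrices in $\mathrm{SL}_2(\Z[1/q])$ which are upper triangular modulo $L/q$ \cite[II.1.4]{Trees}. Suppose $\alpha_1a+\alpha_2b=0$ with $a,b\in H(L/q)/\lambda$. By Mayer--Vietoris, $a$ extends to a class in $\rH^1(\widetilde\Gamma,\bV)$. As $\bV$ is finite, a cocycle representing this class vanishes on a subgroup of finite index. That subgroup contains some $\Gamma(m)$, by the congruence subgroup property of $\mathrm{SL}_2(\Z[1/q])$ \cite{Ser}. Lemma \ref{lem:res} gives $a=0$. Then $\alpha_1b=0$, and the same lemma gives $b=0$.
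\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:x}]
The correspondence $\alpha_1\beta_1W$ runs over all $q+1$ isogenies of degree $q$ from an elliptic curve. The one singled out by the level structure gives $W$, and the others give $U_q$. Thus $q^{1-k/2}U_q=(\alpha_1\beta_1-1)w$. Squaring, we find
\[
q^{2-k}x_q=(\alpha_1\beta_1-1)(\alpha_2\beta_2-1)-1
=\alpha\circ\begin{pmatrix}-1&\beta_1\alpha_2\\0&-1\end{pmatrix}\circ\beta .
\]
The matrix is invertible and $\beta$ is surjective, so $x_qH(L)$ is the image of $\alpha$. Both assertions follow from Lemma \ref{lem:ihara}.
\end{proof}

\section{Vanishing cycles and the monodromy computation}\label{sec:monodromy}
We work with the open modular curve. Its special fibre is affine, so no component group intervenes and no Hecke action on that fibre is needed.

\subsection{The reduction at $q$}
Choose $n\in\{3,4\}$ prime to $q$. Let $Y$ and $Y'$ be the fine moduli schemes over $\Z_q^{\mathrm{ur}}$ of elliptic curves with a full level $n$ structure and a cyclic subgroup of order $L$ and $L/q$, respectively. On each, let $\cF=\mathrm{Sym}^{k-2}R^1h_*\cO$, where $h$ is the universal elliptic curve. This sheaf is lisse because $q\neq p$. The subscripts $s$ and $\bar\eta$ denote the special and geometric generic fibres.

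By \cite[VI.6.9]{DR} and \cite[Chapters 10 and 13]{KM}, the curve $Y'$ is smooth, $Y$ is regular and affine, and $Y_s$ consists of two copies of $Y'_s$ crossing transversally at the set $Z$ of supersingular points. The sheaf $\cF$ restricts to $\cF$ on both copies, since the universal curves differ at most by an isogeny of degree $q$. In the compactifications, the cusps form a divisor which lies in the smooth locus and is \'etale over the base. The sheaf $\cF$ is tame along it by Abhyankar's lemma.

The theory of vanishing cycles therefore applies as in the proper case \cite[XIII, 2.1.11]{SGA7}. It gives $\rH^1(Y'_s,\cF)\simeq\rH^1(Y'_{\bar\eta},\cF)$ and an exact sequence
\begin{equation}\label{eqn:sp}
0\to\rH^1(Y_s,\cF)\to\rH^1(Y_{\bar\eta},\cF)\xrightarrow{\ c\ }\bigoplus_{z\in Z}\cF_z(-1)\to\rH^2(Y_s,\cF).
\end{equation}
The normalization of $Y_s$ gives a second exact sequence
\begin{equation}\label{eqn:norm}
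\bigoplus_{z\in Z}\cF_z\xrightarrow{\ \partial\ }\rH^1(Y_s,\cF)\to\rH^1(Y'_s,\cF)^2\to0.
\end{equation}
The Picard--Lefschetz formula (\cite[XIII, \S2.4 and XV, \S3]{SGA7}; see also \cite[\S1]{Raj}) states that
\[
\nu_q=\partial\circ\mathrm{Var}\circ c\quad\text{on }\rH^1(Y_{\bar\eta},\cF).
\]
Here, at a node $z$ with local equation $uv=q^j$, the map $\mathrm{Var}:\cF_z(-1)\to\cF_z$ is multiplication by $\pm j$ times the image of $\tau_q$ in $\Z_p(1)$.

\subsection{The image of monodromy}
\begin{proof}[Proof of Proposition \ref{prop:nu}]
Since $Y_s$ is an affine curve, $\rH^2(Y_s,\cF)=0$ and $c$ is onto. Since $Y$ is regular, $j=1$ at every node and $\mathrm{Var}$ is bijective. So $\nu_q$ has the same image as $\partial$. By (\ref{eqn:sp}) and (\ref{eqn:norm}), its cokernel on $\rH^1(Y_{\bar\eta},\cF)$ sits in an exact sequence
\[
0\to\rH^1(Y'_{\bar\eta},\cF)^2\to\mathrm{coker}\,\nu_q\to\bigoplus_{z\in Z}\cF_z(-1)\to0 .
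\]
The left term is torsion-free by (\ref{eqn:tf}), applied to each connected component of $Y'(\mathbb C)$. Hence $\mathrm{coker}\,\nu_q$ is torsion-free.

Finally, $\rH^1(\Gamma_0(L),\cV)$ is the module of invariants of $\mathrm{GL}_2(\Z/n\Z)$ in $\rH^1(Y_{\bar\eta},\cF)$, and the order of this group, $48$ or $96$, is prime to $p$. So $H(L)$ is a direct summand of $\rH^1(Y_{\bar\eta},\cF)$ as an $I_q$-module, and $H(L)/\nu_qH(L)$ is torsion-free.
\end{proof}

\section{Comparison of the congruence ideals}\label{sec:proof}
\subsection{From one prime to several}
By \S\ref{subsec:tam}, in every component one of $x_q,y_q$ is zero and the other is a unit. In particular $x_qy_q=0$. Call a $\T$-module $X$ \textbf{$q$-exact} if the complex
\[
\cdots\xrightarrow{\ x_q\ }X\xrightarrow{\ y_q\ }X\xrightarrow{\ x_q\ }X\xrightarrow{\ y_q\ }\cdots
\]
is exact. This complex is always exact after inverting $p$. So $X$ is $q$-exact whenever $X/x_qX$ and $X/y_qX$ are torsion-free. For $d\mid N^-$ put $x_d=\prod_{q\mid d}x_q$ and $y_d=\prod_{q\mid d}y_q$.

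\begin{lem}\label{lem:exact}
If $deq$ divides $N^-$, then the ideal $x_dy_e\T$ is $q$-exact.
\end{lem}
\begin{proof}
We use induction on the number of prime factors of $e$, for all $d$ and $q$ at once.

Suppose $e=1$, and put $X=x_d\T$. By repeated use of Proposition \ref{prop:x}, $x_dH(N)$ is a direct sum of copies of $H(N/d)$. The module $x_dM$ is a direct summand of it, and both decompositions respect $x_q$ and $\nu_q$. By Propositions \ref{prop:x} and \ref{prop:nu} at level $N/d$, the cokernels of $x_q$ and $\nu_q$ on $x_dM$ are torsion-free. In the basis of Lemma \ref{lem:y} we have $x_dM=X\oplus X$, and these cokernels are
\[
(X/x_qX)^2\qquad\text{and}\qquad (X/y_qX)\oplus X .
\]
So $X$ is $q$-exact.

Now let $e=e'r$ with $r$ prime, and put $X=x_dy_{e'}\T$. By induction $X$ is $r$-exact, so the sequence
\[
0\to y_rX\to X\xrightarrow{\ x_r\ }x_rX\to0
\]
is exact. Also by induction, $X$ and $x_rX=x_{dr}y_{e'}\T$ are $q$-exact. The long exact sequence in homology shows that $y_rX=x_dy_e\T$ is $q$-exact.
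\end{proof}

\subsection{Proof of the main theorem}
Put $y=y_{N^-}$. Lemma \ref{lem:exact} with $d=1$ gives $(y_e\T)[x_q]=y_{eq}\T$ whenever $eq\mid N^-$. Adding the primes one at a time, we obtain
\begin{equation}\label{eqn:principal}
\bigcap_{q\mid N^-}\T[x_q]=y\T .
\end{equation}
By Lemma \ref{lem:y}, $y$ is a unit in the components which are new at every $q\mid N^-$, and zero in the others. Hence multiplication by $y$ induces an isomorphism of $\T$-modules $\T^{N^-}\simeq y\T$.

Since $f$ is new, every $x_q$ lies in $\wp$, so $\T[\wp]\subseteq y\T$ by (\ref{eqn:principal}). Therefore
\[
\T[\wp]=(y\T)[\wp]=y\cdot\bigl(\T^{N^-}[\wp]\bigr).
\]
Applying $\pi$ gives
\[
\eta_f(N)=\eta_f(N^+,N^-)\cdot\prod_{q\mid N^-}\pi(y_q).
\]
As $\ord\,\pi(y_q)=t_f(q)$ by Lemma \ref{lem:y}, this proves Theorem \ref{thm:main}. \qed

\subsection{An application to the new quotient}
\begin{cor}\label{cor:structure}
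Under the hypotheses of Theorem \ref{thm:main},
\[
\T^{N^-}=\T/(U_q^2-q^{k-2}:q\mid N^-),
\]
and this ring is Gorenstein.
\end{cor}
\begin{proof}
The kernel of $\T\to\T^{N^-}$ is $I=\T[y]$. For $eq\mid N^-$, Lemma \ref{lem:exact} gives $(y_e\T)[y_q]=x_qy_e\T$, that is, $\T[y_{eq}]=\T[y_e]+x_q\T$. By induction, $I$ is generated by the $x_q$. The self-duality of $M$ and (\ref{eqn:principal}) then give
\[
\mathrm{Hom}_\cO(\T^{N^-},\cO)^2\simeq\mathrm{Hom}_\cO(M/IM,\cO)\simeq M[I]=yM\simeq(\T^{N^-})^2 .
\]
So the dualizing module of $\T^{N^-}$ is free.
\end{proof}

\begin{rem}
Hypothesis (4) cannot be dropped from Corollary \ref{cor:structure}, since the new quotient can fail to be Gorenstein when $\rb$ is scalar at some $q\mid N^-$ \cite{BKM1}.
\end{rem}

\end{document}
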